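\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KP}{\mathbf{K}_{\sharp}}
\newcommand{\Lang}{\mathcal{L}_{\sharp}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\thr}{\mathsf{thr}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\cst}{\mathsf{cst}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\ar}{\mathrm{ar}}
\renewcommand{\phi}{\varphi}

\title{A note on the incompleteness of the Kozen--Park axioms\\
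for flat modal fixpoint logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A flat modal fixpoint logic extends modal logic by connectives for least fixpoints of modal formulas.
Its Kozen--Park axiomatisation is known to be complete under syntactic restrictions on these formulas.
We show that it is incomplete in general: there is a valid formula $\Phi$ with a single fixpoint connective that remains unprovable even when all flat connectives may be used in proofs.
Consequently Kozen's axiomatisation, restricted to the one-variable fragment of the modal $\mu$-calculus, is incomplete for that fragment.
\end{abstract}

\section{Introduction}

Flat modal fixpoint logics were introduced by Santocanale \& Venema \cite{SV} as a common framework for logics such as $\mathsf{CTL}$ and the logic of common knowledge.
Such a logic is given by a set $\Gamma$ of modal formulas $\gamma(x,\vec p)$ and has a connective for each least fixpoint $\mu x.\gamma$.
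Its natural axiomatisation $\KP(\Gamma)$ adds a prefixpoint axiom and Park's induction rule to the modal logic $\mathbf K$.
For the full $\mu$-calculus these are Kozen's axioms \cite{Kozen}, which are complete by Walukiewicz's theorem \cite{Wal} (see \cite{Tamura} for a recent reconstruction).
That theorem does not transfer to $\KP(\Gamma)$, since the proofs it provides leave the flat language.

Santocanale \& Venema showed that $\KP(\Gamma)$ is complete if the formulas in $\Gamma$ are \emph{untied}, a restriction on conjunctions.
For arbitrary $\Gamma$ they proved the completeness of an extension $\KP^+(\Gamma)$, whose additional axioms and rules come from a subset construction.
Schr\"oder \& Venema \cite{SchV} proved the completeness of the Kozen--Park axioms in a coalgebraic setting, under a restriction that admits monotone formulas in which every occurrence of $x$ lies under exactly one modality.
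Enqvist \cite{Enq} treated disjunctive formulas in the presence of converse.
These results leave open whether $\KP(\Gamma)$ is complete for every $\Gamma$, and we know of no earlier counterexample.

We answer this question negatively, and show that adding connectives does not help.
There are a formula $\gamma$ and a valid formula $\Phi$, whose only fixpoint connective is the one for $\gamma$, such that $\Phi$ is unprovable in $\KP(\Gamma)$ for \emph{every} $\Gamma$ containing $\gamma$ (Theorem~\ref{thm.main}).

The idea comes from Kloibhofer's proof \cite{Klo} that the cyclic system $\mathsf{Clo}$ of Afshari \& Leigh \cite{AL} is incomplete.
He uses a pair of formulas that reproduces itself in several ways, and always continues along a way of which the attempted proof has lost track.
As $\KP(\Gamma)$ allows cuts and arbitrary flat invariants, we run this argument inside a model with a restricted supply of sets.
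Models of that kind were used by Berardi \& Tatsuta \cite{BT} to separate induction from cyclic proofs in first-order logic, for a fixed family of inductive definitions.

The result suggests two questions that we do not answer:
\begin{enumerate}
\item Is there a number $\ell$ such that every valid flat formula has a proof in Kozen's system with at most $\ell$ bound variables?
\item Is it decidable, given a finite set $\Gamma$, whether $\KP(\Gamma)$ is complete?
\end{enumerate}

\section{Preliminaries}

This section recalls the logics and their proof systems, and records one fact about finite posets.
Throughout, ``almost all'' means ``all but finitely many''.

\subsection{Flat fixpoint logics}

A \emph{body} is a formula $\delta(x,\vec p)$ of basic modal logic in which $x$ occurs only positively.
For a set $\Gamma$ of bodies, the language $\Lang(\Gamma)$ is given by
\[
\phi ::= p \mid \top \mid \neg\phi \mid \phi\wedge\phi \mid \Diamond\phi \mid \sharp_\delta(\vec\phi) \qquad (\delta\in\Gamma).
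\]
We use the standard abbreviations, together with $\nx\phi := \Diamond\top\wedge\Box\phi$.
In a Kripke model a body $\delta$ and sets $\vec A$ of points define a monotone map $X\mapsto\delta(X,\vec A)$.
The connective $\sharp_\delta$ sends $\vec A$ to the least \emph{prefixpoint} of this map, that is, the least $X$ with $\delta(X,\vec A)\subseteq X$.
A formula is \emph{valid} if it holds at all points of all Kripke models.

\subsection{Kozen--Park proofs}

\begin{definition}
The system $\KP(\Gamma)$ has the axioms and rules of $\mathbf K$, including uniform substitution, and for every $\delta\in\Gamma$ the axiom and the rule
\[
\delta(\sharp_\delta(\vec\phi),\vec\phi)\to\sharp_\delta(\vec\phi),
\qquad\qquad
\frac{\delta(\psi,\vec\phi)\to\psi}{\sharp_\delta(\vec\phi)\to\psi},
\]
where $\vec\phi$ and $\psi$ range over $\Lang(\Gamma)$.
\end{definition}

A \emph{general frame} is a Kripke frame with a Boolean algebra $\calA$ of sets of points that is closed under $\Diamond$.
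We call it a \emph{$\Gamma$-frame} if for all $\delta\in\Gamma$ and all $\vec A$ in $\calA$ the family $\{X\in\calA \mid \delta(X,\vec A)\subseteq X\}$ has a least member.
In a $\Gamma$-frame we interpret variables in $\calA$ and $\sharp_\delta(\vec A)$ as this least member.
It may be larger than the true least prefixpoint.

\begin{proposition}\label{prop.sound}
Every theorem of $\KP(\Gamma)$ holds at all points of every $\Gamma$-frame, under all valuations in $\calA$.
\end{proposition}
\begin{proof}
Every formula denotes a member of $\calA$, so the axioms and rules of $\mathbf K$ are sound.
The additional axiom holds because $\sharp_\delta(\vec\phi)$ denotes a prefixpoint.
The premise of the additional rule says that $\psi$ denotes a prefixpoint, and this prefixpoint lies in $\calA$.
\end{proof}

\subsection{Fixpoints in finite posets}

The next lemma belongs to the fixpoint theory of finite posets, see \cite{Stong,BB}.
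We include a proof.
Maps are ordered pointwise.

\begin{lemma}\label{lem.fence}
Let $P$ be a finite nonempty poset and let $f_0,\dots,f_n\colon P\to P$ be monotone maps such that consecutive maps are comparable and $f_n$ is constant.
Then $h=f_0$ has a fixpoint.
\end{lemma}
\begin{proof}
We use induction on $|P|$, the case $|P|=1$ being clear.
It suffices to find a monotone idempotent $e\neq\mathrm{id}$ that commutes with $h$.
Then $h$ maps the proper subset $e(P)$ into itself, and the induction hypothesis applies to the restrictions of the maps $e\circ f_i$ to $e(P)$.

If $h$ is not bijective, let $e$ be an idempotent positive power of $h$.
Otherwise $h$ is an automorphism and is not constant.
The first $f_i$ different from $h$ is comparable with $h$, say $f_i\geq h$; the other case is dual.
Then $h^{-1}\circ f_i>\mathrm{id}$.
The composite of two monotone maps above $\mathrm{id}$ lies above both, so there is a greatest monotone map $e\geq\mathrm{id}$.
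It is idempotent and differs from $\mathrm{id}$.
Conjugation by $h$ is an order automorphism of the set of monotone maps above $\mathrm{id}$, and hence fixes $e$.
\end{proof}

\section{Incompleteness of $\KP(\Gamma)$}

We first define $\gamma$ and $\Phi$ and check that $\Phi$ is valid.
We then refute $\Phi$ in a general frame that is a $\Gamma$-frame for all $\Gamma$ at once.

\subsection{Definition of $\Phi$}

The body $\gamma$ evaluates monotone circuits whose signals are subsets of $M=\{1,\dots,16\}$.
Let $k=\binom84=70$.
Let $c^+_1,\dots,c^+_k$ be the four-element subsets of $\{1,\dots,8\}$, and let $c^-_1,\dots,c^-_k$ be those of $\{9,\dots,16\}$.
The family of \emph{consistent} signals is
\[
\calC=\{y\subseteq M \mid y\subseteq c^+_i\cup c^-_j \text{ for some } i\neq j\}.
\]
It is closed under subsets and contains none of the sets $c^+_j\cup c^-_j$.

A tuple $\vec y$ of signals \emph{matches} a word $u$ of the same length over $\{+,-,*\}$ if $y_i\supseteq c_1^{\sigma}$ whenever the $i$-th letter of $u$ is a sign $\sigma\in\{+,-\}$.
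Two words \emph{clash} if they have opposite signs at some position.
A tuple of consistent signals cannot match two clashing words.

For $1\leq j\leq k$ let $v_j$ be the word of length $k$ with $+$ at position $j$ and $-$ elsewhere.
Let $w_j^\sigma$ be the word of length $k$ with $\sigma$ at position $j$ and $*$ elsewhere.
Define words of length $3k$ by
\[
u_j^+=v_j\,{*}^k\,w_j^+,\qquad u_j^-={*}^k\,v_j\,w_j^-.
\]
For $i\neq j$ these words have the following properties.
\begin{itemize}
\item[(W1)] The pairs $(v_i,v_j)$, $(u_i^+,u_j^+)$, $(u_i^-,u_j^-)$ and $(u_j^+,u_j^-)$ clash.
\item[(W2)] At every position at least one of $u_i^+$ and $u_j^-$ has the letter $*$.
\end{itemize}

We use five monotone operations on $\Pow(M)$, called \emph{gates}.
The gates $\enc$, $\thr$ and $\sel$ have arities $3k$, $17$ and $1+k$, respectively:
\begin{align*}
\enc(\vec y)&=\textstyle\bigcup\{c_j^\sigma \mid \vec y \text{ matches } u_j^\sigma\},\\
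\thr(\vec y)&=\{b\in M \mid b\in y_i \text{ for at least 16 indices } i\},\\
\sel(y,\vec z)&=\textstyle\bigcup\{c_1^\sigma \mid \text{for some } j,\ \vec z \text{ matches } v_j \text{ and } y\supseteq c_j^\sigma\}.
\end{align*}
The gates $\cst^+$ and $\cst^-$ have arity $1+k$ and constant values $c_1^+$ and $c_1^-$.

Let the set $\Col$ of \emph{colours} consist of the elements of $M$, the five gates, and symbols $\pi_1,\dots,\pi_{3k}$.
Take a variable $p_a$ for each colour $a$ and put $\col_a=p_a\wedge\bigwedge_{a'\neq a}\neg p_{a'}$.
A point \emph{has colour $a$} if it satisfies $\col_a$; it has at most one colour.
For $y\subseteq M$ and $b\in M$ define
\begin{align*}
\rho_y(x)&=\bigwedge_{a\in M}\nx^a\col_a\wedge\bigwedge_{a\in y}\nx^a x,\\
\chi_b(x)&=\bigvee_{G}\ \bigvee_{\vec y\,:\,b\in G(\vec y)}\Big(\col_G\wedge\bigwedge_{i=1}^{\ar(G)}\big(\Diamond\col_{\pi_i}\wedge\Box(\col_{\pi_i}\to\rho_{y_i}(x))\big)\Big),\\
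\gamma(x,\vec p)&=\bigvee_{b\in M}\big(\col_b\wedge\nx^{17-b}\chi_b(x)\big),
\end{align*}
where $G$ ranges over the gates.
Thus a signal is stored along a path of 16 points, $\rho_y$ says that the signal ahead includes $y$, and $\chi_b$ says that the output of the current gate contains $b$.
Our formula is
\[
\Phi=\neg\rho_{c_1^+\cup c_1^-}\big(\sharp_\gamma(\vec p)\big).
\]

\subsection{Validity}

\begin{lemma}\label{lem.gates}
Every gate maps tuples of consistent signals to consistent signals.
\end{lemma}
\begin{proof}
By (W1) a consistent tuple matches at most one word $u_i^+$ and at most one word $u_j^-$, and if it matches both then $i\neq j$.
This settles $\enc$.
Each of the at most 16 elements of $\thr(\vec y)$ is missing from at most one of the 17 arguments, so $\thr(\vec y)$ is included in some argument.
For $\sel$, the tuple $\vec z$ matches at most one $v_j$, and $y$ includes at most one of $c_j^+$ and $c_j^-$.
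So the value is $\varnothing$, $c_1^+$ or $c_1^-$.
These signals are consistent, which also settles the constant gates.
\end{proof}

\begin{lemma}\label{lem.valid}
The formula $\Phi$ is valid.
\end{lemma}
\begin{proof}
Fix a Kripke model.
A \emph{register} is a path $r_1\to\dots\to r_{16}$ in which each $r_b$ has colour $b$.
Its \emph{content} with respect to a set $X$ is $\{b\mid r_b\in X\}$.
Call $X$ \emph{safe} if all registers have consistent content.
The empty set is safe, and so is the union of a chain of safe sets.

Let $X$ be safe, and let $Z\neq\varnothing$ be the content of a register with respect to $\gamma(X)$.
Then the last point of the register has a successor $g$, and $g$ satisfies $\chi_b(X)$ for every $b\in Z$.
The colour of $g$ is therefore a gate $G$.
For each $i\leq\ar(G)$ choose a successor of $g$ of colour $\pi_i$.
It satisfies some $\rho_y(X)$, so a register starts at one of its successors.
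Let $y_i'\in\calC$ be the content of this register with respect to $X$.
If $\vec y$ witnesses $\chi_b(X)$ at $g$, then $y_i\subseteq y'_i$ for all $i$.
Hence $Z\subseteq G(\vec y\,')$, and $Z$ is consistent by Lemma~\ref{lem.gates}.

So $\gamma(X)$ is safe, and by transfinite induction the least fixpoint of $\gamma$ is safe.
A point refuting $\Phi$ would give a register whose content includes the inconsistent signal $c_1^+\cup c_1^-$.
\end{proof}

\subsection{Proof idea}

We build a circuit with infinitely many levels.
Each level has two distinguished outputs, carrying $c_1^+$ and $c_1^-$.
This pair can reproduce itself on the next level in $k$ ways: for any $j$ it can be encoded as $c_j^+,c_j^-$, transmitted, and decoded.
The sets in $\calA$ will distinguish the two outputs on finitely many levels only.
So a prefixpoint of $\gamma$ in $\calA$ eventually puts $c_1^+\cup c_1^-$ on both outputs, and $\Phi$ fails.

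The difficulty is that \emph{every} body needs a least prefixpoint in $\calA$.
This fails if some body can keep the two outputs apart forever.
To exclude this we transmit signals along infinite wires, through which a single fixpoint variable can pass only 34 bits.
With 34 bits the outputs can be kept apart for at most 68 of the 70 choices of $j$.
As in \cite{Klo}, we continue with a choice that has not been provided for, and we do so for all bodies in turn.

\subsection{Wires}

A \emph{network} is a set of \emph{cells}, each cell $d$ having a list $d[1],\dots,d[\ar(d)]$ of at most $3k$ cells as its \emph{inputs}.
For $i>\ar(d)$ we put $d[i]=d$.
A \emph{labelling} is a map from the cells to a finite set.
Our networks come with a class of \emph{admissible} labellings, which contains the constant ones and satisfies:
\begin{itemize}
\item[(A1)] A pointwise function of finitely many admissible labellings is admissible.
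\item[(A2)] If $y$ is admissible, then so is $d\mapsto y(d[i])$ for every $i$.
\end{itemize}

\begin{definition}
A \emph{system} on a network consists of a finite lattice $Q$ and monotone maps $H_d\colon Q^{\ar(d)}\to Q$ such that $d\mapsto H_d$ is an admissible labelling.
A \emph{solution} is an admissible labelling $y$ with values in $Q$ such that
\[
H_d\big(y(d[1]),\dots,y(d[\ar(d)])\big)\leq y(d)\qquad\text{for all cells } d.
\]
\end{definition}

The constant labelling $\top$ is a solution, and the meet of two solutions is a solution.
If $y$ is a solution, then the left-hand sides above also form a solution.
In particular a least solution satisfies all the inequalities with equality.

A \emph{wire} is a network with cells $0,1,2,\dots$ and $\infty$ of the following form.
The cell $0$ has no inputs.
The cell $\infty$ has 17 inputs, all equal to $\infty$.
Every other cell $n$ has 17 inputs, of which exactly one is $\infty$ and the others are smaller than $n$.
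Each finite cell is an input of only finitely many cells.
A labelling $y$ is admissible if $y(n)=y(\infty)$ for almost all $n$.
Then (A1) and (A2) hold.

\begin{lemma}\label{lem.wire}
There is a wire on which every system has a least solution.
\end{lemma}
\begin{proof}
For a system on a wire write $H=H_\infty$ and $h(q)=H(q,\dots,q)$.
For $s\in Q$ let $z^s$ be the labelling with $z^s(\infty)=s$ that satisfies the conditions at all finite cells with equality.
It is defined by recursion and is monotone in $s$, but it need not be admissible.
An \emph{$s$-operation} is a map obtained from $H$ by fixing one argument to be $s$.

\emph{Construction.}
We start with the cell $0$ and append finite segments.
The finite inputs of a cell in a segment are earlier cells of that segment or the last cell before the segment.
Note that a term built from $s$-operations and one variable can be computed by a segment, with one cell for each occurrence of an operation.

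Up to isomorphism of $Q$ there are countably many pairs of a system and a fixpoint $s$ of $h$, and this collection does not depend on the choice of inputs.
We treat each pair at infinitely many stages.
At such a stage let $n$ be the last cell so far.
Suppose that $z^s(n)\leq s$ and that $H_{n'}=H$ for all $n'>n$.
We claim that we can append segments so that the new last cell $N$ satisfies
\begin{equation}\label{eq.goal}
z^s(N)=s,\qquad\text{or}\qquad z^t(N)\leq t\ \text{ for some fixpoint } t<s \text{ of } h.
\end{equation}
Whether or not the supposition holds, we end the stage with an arbitrary segment of one cell.

To prove the claim, let $T$ be a minimal nonempty set that is closed under the $s$-operations and included in the closure of $\{z^s(n)\}$ under them.
All elements of $T$ are below $s$.
Choose $a\in T$, with $a=s$ if possible, and append a segment whose last cell $n_1$ has $z^s(n_1)=a$.
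If $s\in T$ we are done.

Otherwise $u=\bigwedge T<s$.
The values of the $s$-operations on $T$ form a closed subset of $T$, and hence all of $T$.
Each such value is above $h(u)$, so $h(u)\leq u$.
Iterating $h$ from $u$ gives the greatest fixpoint $t$ of $h$ below $u$.
Let $T'$ be the closure of $\{a\}$ under the $t$-operations.
Its elements are above $t$.
Consider the poset
\[
P=\{q\in Q\mid a'\leq q\leq a''\text{ for some } a'\in T' \text{ and } a''\in T\}.
\]
We have $a\in P\subseteq[t,s]$.
By monotonicity $H$ takes a value in $P$ whenever one argument lies in $[t,s]$ and all others lie in $P$.
Hence
\[
f_i(q)=H(\underbrace{a,\dots,a}_{i},q,\dots,q)
\quad\text{and}\quad
g_i(q)=H(\underbrace{a,\dots,a}_{i-1},s,q,\dots,q)
\]
define monotone maps $P\to P$.
They satisfy $f_{i-1}\leq g_i\geq f_i$ for $1\leq i\leq17$, where $f_0$ is the restriction of $h$ and $f_{17}$ is constant.
By Lemma~\ref{lem.fence} the map $h$ has a fixpoint $q_0\in P$.

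The set $\{a''\in T\mid a''\geq q_0\}$ is nonempty and closed under the $s$-operations, so it equals $T$.
Thus $q_0\leq u$, and therefore $q_0\leq t$.
It follows that some $a'\in T'$ is below $t$.
Append the segment for a term that yields $a'$ from $a$ by $t$-operations.
Since $z^t(n_1)\leq a$, its last cell $N$ has $z^t(N)\leq a'\leq t$.
This proves the claim.

\emph{Verification.}
Take any system on the resulting wire.
Since solutions are closed under binary meets, there is a least value $s$ that a solution takes at $\infty$, and $h(s)=s$.
By induction along the wire, every solution lies above $z^s$.
In particular $z^s(n)\leq s$ for almost all $n$, so \eqref{eq.goal} was arranged at some stage.
The cells after $N$ use the map $H$ and have no inputs before $N$.

In the second case of \eqref{eq.goal}, the labelling that agrees with $z^t$ before $N$ and equals $t$ elsewhere is a solution.
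This contradicts the choice of $s$.
So $z^s(N)=s$, and then $z^s(n)=s$ for all $n\geq N$.
Hence $z^s$ is admissible and is the least solution.
\end{proof}

\subsection{The network $\calN$}

Fix a wire as in Lemma~\ref{lem.wire}.
A \emph{block} consists of a copy of this wire and one further cell, its \emph{output}.
We give the cell $0$ of the copy $3k$ inputs from outside the block.
The output has the cell $\infty$ of the copy as its first input, followed by $k$ inputs from outside.
These $3k+k$ external inputs are the \emph{ports} of the block.

The network $\calN$ depends on a sequence $j_1,j_2,\dots$ in $\{1,\dots,k\}$, which is chosen in Lemma~\ref{lem.choice}.
It consists of blocks $(n,*)$ for $n\in\Z$ and blocks $(n,+)$ and $(n,-)$ for $n\geq0$.
We call $n$ the \emph{level} of these blocks.
The ports of a block of level $n$ are described by a word of length $4k$, where the letter $\ell\in\{+,-,*\}$ stands for the output of the block $(n-1,\ell)$.
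This word is
\begin{itemize}
\item $u_{j_n}^\sigma v_{j_n}$ for the blocks $(n,\sigma)$ with $n\geq1$ and $\sigma\in\{+,-\}$,
\item $*^{4k}$ for all other blocks.
\end{itemize}
A labelling of $\calN$ is admissible if
\begin{enumerate}
\item it is admissible on every copy of the wire,
\item its restriction to the block $(n,*)$ is a periodic function of $n\in\Z$, and
\item for almost all $n\geq 0$ it has the same restriction to all three blocks of level $n$.
\end{enumerate}
Property (A1) is clear.
Property (A2) holds because it holds on wires, the ports of $(n,*)$ lead to $(n-1,*)$, and for large $n$ all ports of level $n$ lead to cells with the same label.
Admissibility does not depend on $(j_n)$, and there are countably many admissible labellings with values in a given finite set.

\begin{definition}
A system on $\calN$ is \emph{narrow} if, for the cell $d=\infty$ of every block, the poset of fixpoints of $q\mapsto H_d(q,\dots,q)$ has an order embedding into $\Pow(\{1,\dots,34\})$.
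\end{definition}

Consider a system on $\calN$ and a block $(n,\ell)$, and assign values $\vec q\in Q^{3k}$ and $\vec r\in Q^k$ to its ports.
By Lemma~\ref{lem.wire} there is a least labelling of the block that is admissible on the wire and satisfies the inequalities of the system.
We call it the \emph{filling} of the block for these port values.
It is monotone in the port values, and its value at the output has the form
\[
B_{n,\ell}(\vec q,\vec r)=D_{n,\ell}\big(C_{n,\ell}(\vec q),\vec r\big).
\]
Here $D_{n,\ell}$ is the map of the system at the output, and $C_{n,\ell}(\vec q)$ is the value of the filling at $\infty$.
The latter is a fixpoint as in the definition of narrowness.
These maps are periodic in $n$ for $\ell=*$, and for large $n$ they do not depend on $\ell$.

Put $h_n(q)=B_{n,*}(q,\dots,q)$.
An \emph{orbit} is a periodic sequence $s\colon\Z\to Q$ with $s_n=h_n(s_{n-1})$ for all $n$.
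An orbit is determined by $s_0$, so there are finitely many.
For an orbit $s$ define a map $z^s$ from blocks to $Q$ by $z^s_{n,*}=s_n$ and, recursively for $n\geq0$ and $\sigma\in\{+,-\}$,
\[
z^s_{n,\sigma}=B_{n,\sigma}\big(\text{the values of } z^s \text{ at the ports of } (n,\sigma)\big).
\]
If $t\leq s$ then $z^t\leq z^s$.
The maps $B_{n,\ell}$ and the orbits do not depend on $(j_n)$, and the values of $z^s$ on level $n$ depend only on $j_1,\dots,j_n$.

\begin{lemma}\label{lem.choice}
The sequence $(j_n)$ can be chosen so that the following holds for every narrow system.
If $t\leq s$ are orbits with $t_n\leq z^s_{n,\pm}\leq s_n$ for almost all $n\geq0$, then for infinitely many $n$
\[
z^t_{n,+}\vee z^t_{n,-}\ \leq\ z^s_{n,+}\wedge z^s_{n,-}.
\]
\end{lemma}
\begin{proof}
Up to isomorphism of $Q$ there are countably many triples of a narrow system and two orbits $t\leq s$.
Assign a triple to each $n\geq1$ so that every triple occurs infinitely often.
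We choose $j_n$ by recursion, using the triple assigned to $n$.
Suppose that $t_{n-1}\leq z^s_{n-1,\pm}\leq s_{n-1}$ and that the blocks $(n,+)$ and $(n,-)$ have the same maps $C$ and $D$.
If this fails, put $j_n=1$.

For a word $u$ let $L(u)$ and $U(u)$ be the tuples obtained by replacing each letter $\ell$ by $z^t_{n-1,\ell}$ and by $z^s_{n-1,\ell}$, respectively.
For every letter $\ell$ we have $L(\ell)\leq U(\ell)$, $L(*)\leq U(\ell)$ and $L(\ell)\leq U(*)$.
So (W2) gives
\begin{equation}\label{eq.cross}
C(L(u_i^\sigma))\leq C(U(u_j^{-\sigma}))\qquad\text{for } i\neq j \text{ and } \sigma\in\{+,-\}.
\end{equation}
We now use a standard fooling-set count.
By narrowness we may regard the values of $C$ as subsets of $\{1,\dots,34\}$.
Call $j$ \emph{$\sigma$-separated} if some element of $C(L(u_j^\sigma))$ is missing from $C(U(u_j^{-\sigma}))$.
By \eqref{eq.cross}, for fixed $\sigma$ one element cannot witness this for two different indices.
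Thus at most $2\cdot34<k$ indices are separated for either sign.
Let $j=j_n$ be one of the remaining indices.

Then $C(L(u_j^\sigma))\leq C(U(u_j^\tau))$ for all signs $\sigma,\tau$.
Since also $L(v_j)\leq U(v_j)$, applying $D$ yields $z^t_{n,\sigma}\leq z^s_{n,\tau}$.
For a triple as in the statement our supposition holds at almost all $n$, and the lemma follows.
\end{proof}

From now on $(j_n)$ is as in Lemma~\ref{lem.choice}.

\begin{lemma}\label{lem.least}
Every narrow system on $\calN$ has a least solution.
\end{lemma}
\begin{proof}
Call a map $z$ from blocks to $Q$ a \emph{block solution} if
\begin{itemize}
\item $z_{n,*}$ is periodic in $n$, and $z_{n,\pm}=z_{n,*}$ for almost all $n\geq0$, and
\item each $z_{n,\ell}$ is above $B_{n,\ell}$ applied to the values of $z$ at the ports of $(n,\ell)$.
\end{itemize}
The constant map $\top$ is a block solution, and block solutions are closed under binary meets.
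We first find a least block solution.
Below, ``large $n$'' includes the requirement that $B_{n',\pm}=B_{n',*}$ for all $n'\geq n$.

For $q\in Q$ and $n\in\Z$, the sequence that has value $q$ at $n$ and continues by applying $h_{n+1},h_{n+2},\dots$ eventually agrees with a unique orbit, which we denote by $[n,q]$.
Call an orbit $s$ \emph{good} if $z^s_{n,\pm}\leq s_n$ for almost all $n\geq 0$.
We use the following observation.
\begin{itemize}
\item[($\dagger$)] If $n$ is large, $s=[n,q]$, and the three values of $z^s$ on level $n$ are below $q$, then $s$ is good.
\end{itemize}
Indeed, by induction the values of $z^s$ on all later levels lie below the sequence started at $q$.

\emph{Step 1: every block solution $z$ lies above $z^s$ for some good orbit $s$.}
Take a large $n$ with $z_{n,\pm}=z_{n,*}$, call this value $q$, and put $s=[n,q]$.
The sequence started at $q$ stays below $z_{n',*}$ for $n'\geq n$.
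By periodicity $s_{n'}\leq z_{n',*}$ for all $n'\in\Z$.
Induction on the levels gives $z^s\leq z$, and $s$ is good by ($\dagger$).

\emph{Step 2: there is a least good orbit.}
Good orbits exist by Step~1.
If $s$ is good, then replacing $z^s_{n,\pm}$ by $s_n$ on all sufficiently large levels turns $z^s$ into a block solution.
Apply Step~1 to the meet of these finitely many block solutions.

\emph{Step 3: if $s$ is the least good orbit, then $z^s$ is the least block solution.}
By Step~1 it lies below all block solutions, so it remains to show that $z^s_{n,\pm}=s_n$ for almost all $n$.
Put $q_n=z^s_{n,+}\wedge z^s_{n,-}$.
For large $n$ all three values of $z^s$ on level $n$ are above $q_n$, because $s$ is good.
Hence $h_{n+1}(q_n)\leq q_{n+1}$.
It follows that the orbits $[n,q_n]$ are eventually increasing in $n$, and so they are equal to one orbit $t$ for all large $n$.
It also follows that $t_n\leq q_n$ for almost all $n$.
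In particular $t\leq s$, and the hypothesis of Lemma~\ref{lem.choice} holds.

That lemma gives arbitrarily large $n$ for which the three values of $z^t$ on level $n$ are below $q_n$.
By ($\dagger$) the orbit $t$ is good, whence $s\leq t$.
Thus $s_n\leq t_n\leq z^s_{n,\pm}\leq s_n$ for almost all $n$, as required.

\emph{Step 4: the least solution.}
Label each block by its filling for the port values given by $z^s$.
The resulting labelling $y$ has the values $z^s$ at the outputs, so it satisfies the inequalities of the system.
It is admissible, since the system and the port values are periodic on the blocks $(n,*)$ and agree on the three blocks of each large level.
The output values of any solution $y'$ form a block solution and so lie above $z^s$.
By the minimality and monotonicity of fillings, $y\leq y'$.
\end{proof}

\subsection{Unprovability of $\Phi$}

We turn $\calN$ into a general frame.
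First we assign a gate $G_d$ of arity $\ar(d)$ to each cell $d$.
In every block the cell $0$ gets $\enc$, and all other cells of the wire, including $\infty$, get $\thr$.
The outputs of $(0,+)$ and $(0,-)$ get $\cst^+$ and $\cst^-$, and all other outputs get $\sel$.
The labelling $d\mapsto G_d$ is admissible.

The points of the frame are the pairs $(d,a)$, where $d$ is a cell and $a$ is a colour in $M\cup\{G_d\}\cup\{\pi_1,\dots,\pi_{\ar(d)}\}$.
The edges are
\[
(d,1)\to\dots\to(d,16)\to(d,G_d)\to(d,\pi_i)\to(d[i],1)\qquad(1\leq i\leq\ar(d)).
\]
Let $\calA$ consist of the sets $X$ for which $d\mapsto\{a\mid(d,a)\in X\}$ is admissible.
By (A1) and (A2) it is a Boolean algebra closed under $\Diamond$.

The next lemma is the only place where we use that a body has a single fixpoint variable.

\begin{lemma}\label{lem.frame}
This general frame is a $\Gamma$-frame for every set $\Gamma$ of bodies.
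\end{lemma}
\begin{proof}
Let $\delta(x,\vec p)$ be a body, without loss of generality in negation normal form, and fix values in $\calA$ for its parameters.
Let $\Sigma$ consist of $x$ and the subformulas of $\delta$.
For a family $Y=(Y_\psi)_{\psi\in\Sigma}$ of sets of points define a family $F(Y)$ by
\begin{align*}
F(Y)_x&=Y_\delta, & F(Y)_{\psi\wedge\psi'}&=Y_\psi\cap Y_{\psi'}, & F(Y)_{\Diamond\psi}&=\Diamond Y_\psi,\\
&& F(Y)_{\psi\vee\psi'}&=Y_\psi\cup Y_{\psi'}, & F(Y)_{\Box\psi}&=\Box Y_\psi.
\end{align*}
If $\psi$ is a constant or a possibly negated parameter, let $F(Y)_\psi$ be its fixed value.

If $F(Y)\leq Y$, then $\psi(Y_x)\subseteq Y_\psi$ by induction on $\psi$, and so $\delta(Y_x)\subseteq Y_x$.
Conversely, if $X\in\calA$ and $\delta(X)\subseteq X$, then $Y_\psi=\psi(X)$ defines a family in $\calA$ with $F(Y)\leq Y$.
It therefore suffices to find a least family in $\calA$ with $F(Y)\leq Y$.

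Let $Q=\Pow(\Col\times\Sigma)$ and identify a family $Y$ with the labelling
$y(d)=\{(a,\psi)\mid(d,a)\in Y_\psi\}$.
The label of $d$ under $F(Y)$ has the form $F_d(y(d);y(d[1]),\dots,y(d[\ar(d)]))$.
Here $F_d$ is monotone, and it neither reads nor produces pairs $(a,\psi)$ for which $(d,a)$ is not a point.
It depends only on $G_d$ and on the values of the parameters at the points of $d$.
Let $H_d(\vec q)$ be the least fixpoint of $q\mapsto F_d(q;\vec q)$.
This defines a system on $\calN$.
Every family in $\calA$ with $F(Y)\leq Y$ is a solution, and a solution that satisfies the inequalities with equality is a fixpoint of $F$.
So a least solution is the family we need.

By Lemma~\ref{lem.least} it remains to check narrowness.
Let $d$ be the cell $\infty$ of a block.
All its inputs are $d$, so its $16+1+17=34$ points form a set $W_d$ that is closed under successors.
If $q=H_d(q,\dots,q)$, then $q=F_d(q;q,\dots,q)$.
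Regard $q$ as a family $(q_\psi)_{\psi\in\Sigma}$ of subsets of $W_d$.
Induction on $\psi$ shows that $q_\psi$ is the value of $\psi$ in the subframe $W_d$ when $x$ is interpreted as $q_x$.
Every $\psi\in\Sigma$ is positive in $x$, so $q\mapsto q_x$ is an order embedding of the fixpoints into $\Pow(W_d)$.
\end{proof}

Interpret $p_a$ as the set of all points of the form $(d,a)$.
These sets lie in $\calA$.

\begin{lemma}\label{lem.fails}
Under this valuation $\Phi$ fails at some point of the general frame.
\end{lemma}
\begin{proof}
Let $X\in\calA$ be the value of $\sharp_\gamma(\vec p)$ and put $y(d)=\{b\in M\mid(d,b)\in X\}$.
The labelling $y$ is admissible.
The formula $\rho_{y'}(X)$ holds at $(d,\pi_i)$ exactly if $y'\subseteq y(d[i])$.
Hence $\gamma(X)\subseteq X$ gives
\[
G_d\big(y(d[1]),\dots,y(d[\ar(d)])\big)\subseteq y(d)\qquad\text{for all cells } d.
\]
We show by induction on $n$ that the label of the output of $(n,\sigma)$ includes $c_1^\sigma$ for both signs $\sigma$.
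For $n=0$ this is ensured by the constant gates.
For $n\geq1$ let $j=j_n$.
By the induction hypothesis the labels at the ports of $(n,\sigma)$ match $u_j^\sigma v_j$.
So the label of the cell $0$ includes $c_j^\sigma$.
The same follows for all finite cells of the wire, since each later one has 16 earlier inputs, and then for $\infty$ by admissibility.
The gate $\sel$ now puts $c_1^\sigma$ on the output.

For large $n$ the outputs of $(n,+)$ and $(n,-)$ have the same label, which therefore includes $c_1^+\cup c_1^-$.
The output of $(n,+)$ is an input $d[i]$ of a cell $d$ on level $n+1$, and $\Phi$ fails at $(d,\pi_i)$.
\end{proof}

\begin{theorem}\label{thm.main}
The formula $\Phi\in\Lang(\{\gamma\})$ is valid, but it is not provable in $\KP(\Gamma)$ for any set $\Gamma$ of bodies containing $\gamma$.
In particular $\KP(\Gamma)$ is incomplete for every such $\Gamma$, including the set of all bodies.
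\end{theorem}
\begin{proof}
Validity is Lemma~\ref{lem.valid}.
Unprovability follows from Proposition~\ref{prop.sound} and Lemmas~\ref{lem.frame} and~\ref{lem.fails}.
\end{proof}

\section{Variations}

We close with a consequence for Kozen's system, and with a small counterexample for the case in which no auxiliary connectives are allowed.

\begin{remark}
The \emph{one-variable fragment} of the $\mu$-calculus consists of the formulas in which all binders bind the same variable $x$.
It is the first level of the variable hierarchy \cite{BGL}.
In this fragment $x$ is not free in any fixpoint formula.
So every $\mu x.\phi$ has the form $\mu x.\delta(x,\vec\psi)$, where $\delta$ is a body and $x$ is not free in $\vec\psi$.
Greatest fixpoints are defined by duality.
By Lemma~\ref{lem.frame} the whole fragment can be interpreted in our general frame, and Kozen's axioms and rules are sound there as in Proposition~\ref{prop.sound}.
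Hence Kozen's system restricted to the one-variable fragment is incomplete.
The one-variable formula $\Phi$ has a proof in the full system by \cite{Wal}, but every such proof leaves the fragment.

Since $\KP^+(\{\gamma\})$ is complete \cite{SV}, Theorem~\ref{thm.main} also shows that its additional axioms and rules cannot be replaced by the Kozen--Park axioms for further flat connectives.
\end{remark}

\begin{remark}
The system $\KP(\{\gamma_0\})$ is already incomplete for
\[
\gamma_0(x,p,q)=\nx(x\wedge\nx x)\vee\big(q\wedge\nx(p\vee\nx x)\big).
\]
This body is monotone in all variables and has $x$ at modal depths one and two only.
Thus the completeness theorem of \cite{SchV} for depth one does not extend to depth at most two.
We show that $\Phi_0=\sharp_{\gamma_0}(p,\neg p)\to\neg p$ is valid but unprovable.

For validity, let $q$ be $\neg p$ and call a set $X$ of points \emph{sparse} if $p$ is false on $X$ and no edge has both ends in $X$.
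The empty set and unions of chains of sparse sets are sparse.
If $X$ is sparse, then the first disjunct of $\gamma_0$ is false everywhere, so $p$ is false on $\gamma_0(X)$.
Suppose that $w\to w'$ is an edge within $\gamma_0(X)$.
Since $p$ is false at $w'$, the second disjunct at $w$ gives $\nx X$ at $w'$.
Take a successor $w''\in X$ of $w'$.
Since $p$ is false at $w''$, the second disjunct at $w'$ gives $\nx X$ at $w''$.
This yields an edge within $X$, a contradiction.
So $\gamma_0$ preserves sparseness, its least fixpoint is sparse, and $\Phi_0$ is valid.

For unprovability, take the frame $\Z$ with edges $n\to n+1$, and let $\calA$ consist of the finite and the cofinite sets.
Whatever the parameters are, the first disjunct makes $\Z$ the only cofinite prefixpoint of $\gamma_0$.
If there are finite prefixpoints, then their intersection is the least one.
So this is a $\{\gamma_0\}$-frame.
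If $p$ is interpreted as $\{0\}$, then every prefixpoint of $\gamma_0(x,p,\neg p)$ contains $-1,-3,-5,\dots$.
Hence $\sharp_{\gamma_0}(p,\neg p)$ denotes $\Z$, and $\Phi_0$ fails at $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
B.~Afshari and G.~E. Leigh.
Cut-free completeness for modal mu-calculus.
In \emph{Proceedings of LICS 2017}. IEEE, 2017.

\bibitem{BB}
K.~Baclawski and A.~Bj\"orner.
Fixed points in partially ordered sets.
\emph{Advances in Mathematics}, 31:263--287, 1979.

\bibitem{BT}
S.~Berardi and M.~Tatsuta.
Classical system of Martin-L\"of's inductive definitions is not equivalent to cyclic proofs.
\emph{Logical Methods in Computer Science}, 15(3), 2019.

\bibitem{BGL}
D.~Berwanger, E.~Gr\"adel and G.~Lenzi.
The variable hierarchy of the $\mu$-calculus is strict.
\emph{Theory of Computing Systems}, 40:437--466, 2007.

\bibitem{Enq}
S.~Enqvist.
Flat modal fixpoint logics with the converse modality.
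\emph{Journal of Logic and Computation}, 28(6), 2018.

\bibitem{Klo}
J.~Kloibhofer.
A note on the incompleteness of Afshari \& Leigh's system $\mathsf{Clo}$.
arXiv preprint, July 2023.

\bibitem{Kozen}
D.~Kozen.
Results on the propositional $\mu$-calculus.
\emph{Theoretical Computer Science}, 27:333--354, 1983.

\bibitem{SV}
L.~Santocanale and Y.~Venema.
Completeness for flat modal fixpoint logics.
\emph{Annals of Pure and Applied Logic}, 162(1):55--82, 2010.

\bibitem{SchV}
L.~Schr\"oder and Y.~Venema.
Completeness of flat coalgebraic fixpoint logics.
\emph{ACM Transactions on Computational Logic}, 19(1), 2018.

\bibitem{Stong}
R.~E. Stong.
Finite topological spaces.
\emph{Transactions of the American Mathematical Society}, 123:325--340, 1966.

\bibitem{Tamura}
K.~Tamura.
Tableau consequence under positive contexts: a reconstruction of Walukiewicz's completeness proof.
arXiv:2611.30009, 2026.

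\bibitem{Wal}
I.~Walukiewicz.
Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus.
\emph{Information and Computation}, 157:142--182, 2000.

\end{thebibliography}

\end{document}
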